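\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Po{\operatorname{Po}}
\newcommand\op{o_{\mathrm p}}
\newcommand\one{\mathbf 1}
\newcommand\gl{\lambda}
\newcommand\gth{\theta}
\newcommand\eps{\varepsilon}
\newcommand\be{\mathbf e}
\newcommand\bu{\bar u}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}

\title[Depth-first search on the hypercube and on expanders]
{Depth-first search in a random digraph on the hypercube and on expanders}
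\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give each vertex of a regular graph a random number of arcs to random
neighbours, and run depth-first search. On the complete graph the depth
profile is known to have a deterministic limit. We prove that this limit is
universal: it is the same on the hypercube, and on every $m$-regular graph
with $n$ vertices and spectral gap at least $m^{-1/3}\log n$.

The result gives the height, the average depth and the size of the giant tree
to first order. It covers geometric and Poisson outdegrees, and hence
depth-first search in supercritical bond percolation. The proof rests on an
exact time-reversal symmetry of the search path on a tree.
\end{abstract}

\maketitle

\section{Introduction}

Depth-first search (DFS) examines the arcs leaving the current vertex in
order. It moves along the first arc that leads to an unvisited vertex, and
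returns to the parent when no arc is left. When a tree is completed, it
chooses a new root. Knuth \cite{Knuth} proposed to analyse DFS on a random
digraph with independent outdegrees and uniformly random endpoints. For
geometric outdegrees with mean $\gl>1$, Jacquet and Janson \cite{JJ} proved
that the vertex found at time $\gth n$ has depth about
$n(\gth+\gl^{-1}\log(1-\gth))^+$. Limit profiles are also known for the
Erd\H os--R\'enyi graph \cite{EFM} and the configuration model \cite{EFMN}.

These analyses depend on exchangeability. It matters how many vertices (of
each degree) are unvisited, but not which ones. On a graph with any geometry
this is lost. The search path is then a self-avoiding walk that uses up a
positive fraction of the graph, and it moves in an environment of its own
making. Our purpose is to show that the profile is nevertheless unchanged on a
large class of high-dimensional graphs.

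Let $G$ be a simple $m$-regular graph with $n$ vertices. Each vertex $x$ gets
$\eta_x$ outgoing arcs, where the $\eta_x$ are independent copies of a random
variable $\eta$. Each arc from $x$ ends at a uniformly random neighbour of $x$,
independently of everything else. Roots may be chosen by any rule that depends
only on the forest found so far. We let $n\to\infty$ in one of two cases.
\begin{itemize}
\item[(Q)] $G$ is the hypercube $\{0,1\}^m$.
\item[(E)] $\gamma\ge m^{-1/3}\log n$, where $\gamma:=\min\{1,1-\gl_2\}$ and
$\gl_2$ is the second largest eigenvalue of simple random walk on $G$.
\end{itemize}
The law of $\eta$ is fixed, and we assume that for some $C_0$,
\begin{equation}\label{hazard}
\gl:=\E\eta>1,\qquad \PP(\eta>k)\le C_0\PP(\eta=k)\quad(k\ge0).
\end{equation}
The second condition gives an exponential tail. It holds for the geometric,
Poisson, binomial and negative binomial distributions.

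Case (E) needs no symmetry and no condition on short cycles. It includes the
complete graph (Knuth's model, apart from loops), Hamming graphs of fixed
dimension, all expanders with $m/\log^3n\to\infty$, and spread-out tori
$(\mathbb Z/N\mathbb Z)^r$ with range at least $N^{6/(r+6)+\eps}$. The
hypercube is the harder case, for two reasons. Its mixing time is of order
$m\log m$, so effects of probability $1/m$ per step cannot be neglected.
Moreover, $n=2^m$ is so large that some vertices have completely atypical
neighbourhoods.

The main observation is that on the covering tree of $G$, with an arbitrary
set of vertices removed, the path of the search is a non-backtracking Markov
chain that is exactly symmetric under time reversal. Its stationary measure
is therefore explicit. We show that this chain mixes before the search notices
the cycles of $G$, and deduce that the search depletes all parts of $G$ at the
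same rate.

\begin{remark}
DFS is a standard tool for finding long paths in random graphs; see
\cite{AKS,KS} and, for percolated expanders, \cite{CDEK}. For the percolated
hypercube with mean degree $\gl$, cycles of length $2^m/m^{O(1)}$ were found
for every $\gl>1$ in \cite{EKK}, and cycles of length $(1-\eps)2^m$ for
$\gl\ge\gl(\eps)$ in \cite{ADEKKL}. These works do not determine the shape of
the depth-first forest.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Peres and Revelle \cite{PR} proved
universality for loop-erased random walk by studying pieces somewhat longer
than the mixing time. Van der Hofstad and Nachmias \cite{HN} showed that the
non-backtracking walk is the right tool for hypercube percolation. We also use
Sellke's construction \cite{Sellke}, comparison of Dirichlet forms by
extension of functions \cite{Smith}, and the spectral profile method
\cite{GMT}.
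\end{remark}

The results are stated in Section~\ref{Smain}. Section~\ref{Sgood} describes
the unvisited set, Section~\ref{Sfree} studies the Markov chain, and
Section~\ref{Ssub} compares it with the true search. The depth is analysed in
Section~\ref{Sdepth}. Section~\ref{Send} lists what remains open.

\subsection{Some notation}
Let $v_t$ be the $t$-th vertex found, and $d(t)$ its depth. We write w.h.p.\
for ``with probability $1-o(1)$'', and $X_n=\op(a_n)$ if $X_n/a_n\to0$ in
probability. Positive constants $c,C$ may depend on the law of $\eta$ and on a
parameter $\gth^*$ fixed below. We always assume that $n$ is large.

$A$ is the transition matrix of simple random walk on $G$, and
$b_r:=\max_{x,y}A^r(x,y)$. Thus $1/n\le b_r\le1/m$ for $r\ge1$. In case (Q),
$b_r\le(r/m)^{r/2}$ for even $r$, and we denote the unit vectors by
$\be_1,\dots,\be_m$. We measure functions on $G$ by
\[
\|f\|_*:=\max_w\bigl(A^{20}(f^2)(w)\bigr)^{1/2}.
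\]
Both $\|Af\|_*$ and the average of $|f|$ over $G$ are at most $\|f\|_*$. Let
$\tau:=m$ in case (Q) and $\tau:=m^{1/3}$ in case (E), so that
$\log n\le\tau$. We use three time scales:
\[
t_0:=\lceil\tau\log^2m\rceil,\qquad L:=\lceil\tau\log^3m\rceil,\qquad
T:=\lceil\tau\log^4m\rceil.
\]

\section{The limit profile and the main results}\label{Smain}

Let $g(s):=1-\E(1-s)^\eta$. This function is smooth, increasing and strictly
concave on $[0,1]$, with $g(0)=0$ and $g'(0)=\gl$. Let $\rho(\gth)$ be the
largest solution in $[0,1]$ of
\begin{equation}\label{rho}
\rho=g\bigl((1-\gth)\rho\bigr).
\end{equation}
It is the survival probability of a Galton--Watson process with offspring
$\eta$ in which each child is deleted with probability $\gth$. It is positive
exactly when $\gth<\gth_0:=1-\gl^{-1}$.

The function $\iota(\gth):=\gl\gth+\log(1-\gth)$ increases on $[0,\gth_0]$ and
then decreases, returning to $0$ at a point $\gth_1<1$. For
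$\gth\in[0,\gth_0]$, let $\hat\gth\in[\gth_0,\gth_1]$ be given by
$\iota(\hat\gth)=\iota(\gth)$. Define a continuous function $\ell$ by
\begin{equation}\label{ell}
\ell(\gth)=\ell(\hat\gth):=\int_0^\gth\rho(x)\,dx\quad(0\le\gth\le\gth_0),
\qquad \ell(\gth):=0\quad(\gth_1\le\gth\le1).
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{hazard}, and either \textup{(Q)} or \textup{(E)}. Then
\begin{equation}\label{t1}
\max_{1\le t\le n}\bigl|d(t)-n\ell(t/n)\bigr|=\op(n).
\end{equation}
The largest tree in the depth-first forest has $\gth_1n+\op(n)$ vertices, and
the second largest has $\op(n)$.
\end{theorem}

Taking the maximum and the mean over $t$ gives the following.

\begin{corollary}\label{CH}
The height of the forest is $n\ell(\gth_0)+\op(n)$, and the average depth is
$n\int_0^1\ell(\gth)\,d\gth+\op(n)$.
\end{corollary}

\begin{remark}
For geometric outdegrees, $g(s)=\gl s/(1+\gl s)$ and
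$\ell(\gth)=(\gth+\gl^{-1}\log(1-\gth))^+$, which is the profile in \cite{JJ}.
For Poisson outdegrees, $\ell$ is the curve of \cite{EFM} in another
parametrisation. A treatment of general outdegrees on the complete graph is
announced in \cite{JJ}. What is new in Theorem~\ref{T1} is that the limit does
not depend on $G$.
\end{remark}

\begin{corollary}\label{CP}
Let $\gl>1$ and assume \textup{(Q)} or \textup{(E)}. Keep each edge of $G$
independently with probability $1-\exp(-\gl/m)\sim\gl/m$, and run DFS on the
resulting undirected graph, scanning each neighbourhood in an independent
uniformly random order. Then Theorem~\ref{T1} holds with $\eta\sim\Po(\gl)$.
In particular, for every $\gl>1$, the search finds a path of length
\[
\bigl(\gth_1-\gl^{-1}\operatorname{Li}_2(\gth_1)+\op(1)\bigr)2^m
\]
in the percolated hypercube.
\end{corollary}

\begin{proof}
For Poisson outdegrees, the numbers of arcs along different directed edges are
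independent $\Po(\gl/m)$, and the distinct out-neighbours of a vertex appear in
uniformly random order. An edge matters only when it is tested from a visited
to an unvisited vertex, which happens in at most one direction. Hence the two
forests have the same law. The integral $\ell(\gth_0)$ is evaluated in
\cite{EFM}.
\end{proof}

\section{The set of unvisited vertices}\label{Sgood}

Fix $\gth^*\in(0,\gth_0)$. For a set $U$ of vertices, write
\[
u:=\one_U,\qquad \bu:=|U|/n,\qquad \Delta=\Delta(U):=\|Au-\bu\|_*.
\]
Let $B:=\{x:Au(x)<p_0/4\}$ and $U':=U\setminus B$, with indicator $u'$. For a
function $\phi$ on $U'$, let $\|\phi\|_1$ and $\|\phi\|_2$ be its norms when
each vertex has mass $1/n$, and let
\[
\cE_U(\phi):=\frac1{nm}\sum_{x,y\in U',\ x\sim y}\bigl(\phi(x)-\phi(y)\bigr)^2.
\]
We call $U$ \emph{good} if it satisfies the following conditions.
\begin{itemize}
\item[(G1)] Every ball of radius $K$ contains at most $K$ vertices of $B$.
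\item[(G2)] For all $\phi$ and all $r\ge1$,
\[
\min_{a\in\mathbb R}\|\phi-a\|_2^2\le C_1\tau\cE_U(\phi),\qquad
\|\phi\|_2^2\le C_1\Bigl(1+\frac\tau r\Bigr)\cE_U(\phi)+C_1\exp(r)\|\phi\|_1^2.
\]
\item[(G3)] $\bu\ge1-\gth^*$ and $\Delta\le\eps_0$.
\end{itemize}
The constants $p_0,K,C_1$ come from the next lemma, and $\eps_0$ from
Lemma~\ref{Lh}. By (G1), each vertex has at most $K$ neighbours in $B$, each
component of $B$ has at most $K$ vertices, and each vertex outside $B$ has at
least $p_0m/5$ neighbours in $U'$.

The first two conditions can be checked without following the search, because
a vertex of indegree $0$ is visited only as a root.

\begin{lemma}\label{Lstatic}
There are constants $p_0\in(0,1/\gl]$, $K\ge5$ and $C_1$ such that the
following holds w.h.p. We have $\max_yA\eta(y)\le C$, and every set $U$ that
contains all but at most $\log m$ of the vertices of indegree $0$ satisfies
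\textup{(G1)} and \textup{(G2)}.
\end{lemma}

\begin{proof}
Give each vertex a Poisson process of rate $1$ and a clock starting at $0$.
Treat the vertices $x$ in turn. Draw $\eta_x$, and advance the clocks of all
neighbours of $x$ at speed $1/m$ until they have together met $\eta_x$ Poisson
points. The owners of these points are the endpoints of the arcs from $x$.
This constructs our digraph. The durations $\zeta_x$ of the turns are i.i.d.\
with an exponential tail, and the clock of $y$ ends at $A\zeta(y)$. Since
$\log n\le m$, Chernoff's bound gives a constant $C_2\ge\gl$ such that w.h.p.\
$A\zeta\le C_2$ and $A\eta\le C_2$ everywhere.

Let $W$ be the set of vertices with no Poisson point in $[0,C_2]$. It contains
each vertex independently with probability $p_0:=\exp(-C_2)$, and w.h.p.\ all
its vertices have indegree $0$. It thus suffices to treat all $U$ with
$|W\setminus U|\le\log m$. A vertex of $B$ then has fewer than $p_0m/2$
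neighbours in $W$.

\smallskip\noindent\emph{Case} (E).
Let $\mathsf D$ be the diagonal matrix of $\one_W/p_0$. Then
$A(\mathsf D-I)A$ is a sum of independent centred symmetric matrices of norm at
most $\nu:=1/(p_0m)$, whose expected squares have a sum of norm at most $\nu$.
By the matrix Bernstein inequality \cite{Tropp}, its norm exceeds
$\delta\le1$ with probability at most $2n\exp(-\delta^2/(3\nu))$. Using also
Chernoff's bound, w.h.p.
\[
\|A\mathsf DA-A^2\|\le\delta,\qquad \max|A\mathsf D\one-1|\le\delta,
\qquad \delta:=C\sqrt{(\log n)/m}=o(\gamma).
\]
Deleting $\log m$ vertices from $W$ changes the left-hand sides by
$O((\log m)/m)$, so we may assume $W\subseteq U$. In particular
$B=\emptyset$.

Let $\mathsf S:=\mathsf D^{1/2}A\mathsf D^{1/2}$. Replacing $A\mathsf DA$ by
$A^2$ twice gives
$\mathsf S^3=\mathsf D^{1/2}A^3\mathsf D^{1/2}+O(\delta)$ in norm. As a
quadratic form, $A^3$ is at most $(1-\gamma)A^2$ plus a form of rank one, and
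$\|\mathsf D^{1/2}A^2\mathsf D^{1/2}\|=\|A\mathsf DA\|\le1+\delta$. Hence the
second eigenvalue of $\mathsf S$ is at most $1-\gamma/4$. The Laplacian of
$G[W]$, divided by $p_0m$, differs from $I-\mathsf S$ on $W$ by at most
$\delta$, so it has gap at least $\gamma/5$. Every vertex of $U$ has at least
$p_0m/2$ neighbours in $W$, and it follows that
$\min_a\|\phi-a\|_2^2\le C\gamma^{-1}\cE_U(\phi)$. Since
$\gamma^{-1}\le\tau/\log n$, this gives (G2) for $r\le\log n$. For larger $r$,
use $\|\phi\|_2^2\le n\|\phi\|_1^2$.

\smallskip\noindent\emph{Case} (Q).
Two vertices have at most two common neighbours. Hence the probability that
$K+1$ given vertices all have fewer than $p_0m/2$ neighbours in $W$ is at most
$\exp(-c(K+1)m)$, with $c$ independent of $K$. There are at most
$2^m(m+1)^{K(K+1)}$ choices of such vertices in a ball of radius $K$, so (G1)
holds w.h.p.\ if $K$ is large.

Next, w.h.p.\ the following holds for all walks $\omega$ of at most three steps
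and all $I,J\subseteq\{1,\dots,m\}$ of size at least $p_0m/10$: there are at
least $cm^2$ pairs $(i,j)\in I\times J$ with $i\ne j$ and
$\omega+\be_i+\be_j\subseteq W$. Indeed, take disjoint subsets of $I$ and $J$ of
linear size that avoid the directions of $\omega$. The corresponding translates
are disjoint, so the failure probability is at most $\exp(-cm^2)$, while there
are $\exp(O(m))$ triples $(\omega,I,J)$. Only $O(\log m)$ of the translates
meet $B$ or $W\setminus U$, so we may replace $W$ by $U'$.

Given $\phi$, define $F$ on the whole cube. For $x\notin B$, let $F(x)$ be a
median of $\phi$ over the neighbours of $x$ in $U'$. For $x\in B$, let $F(x)$
be the mean of $F$ over the neighbours outside $B$. Let $\cE(F)$ be the mean
square increment of $F$ along a uniformly random edge. We claim that
\begin{equation}\label{ext}
\|\phi-F|_{U'}\|_2^2\le C\cE_U(\phi),\qquad \|F\|_1\le C\|\phi\|_1,\qquad
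\cE(F)\le C\cE_U(\phi).
\end{equation}
The first two bounds hold because at least $p_0m/10$ neighbours lie on each
side of a median.

For the third, let $\omega$ be a walk of at most three steps from $x\notin B$
to $x'\notin B$, and suppose that $F(x)\ge F(x')$. Let $I$ consist of the $i$
with $x+\be_i\in U'$ and $\phi(x+\be_i)\ge F(x)$, and $J$ of the $j$ with
$x'+\be_j\in U'$ and $\phi(x'+\be_j)\le F(x')$. For at least $cm^2$ pairs, the
walk
\[
x+\be_i,\quad \omega+\be_i+\be_j,\quad x'+\be_j
\]
lies in $U'$, and $\phi$ drops by at least $F(x)-F(x')$ along it. If
$\omega,i,j$ are uniformly random, so is each edge of this walk. Hence, for
each of the three lengths,
$\E[(F(x)-F(x'))^2;\ x,x'\notin B]\le C\cE_U(\phi)$. Edges with one or two ends
in $B$ reduce to walks of two or three steps by Jensen's inequality. This
proves \eqref{ext}.

On the cube, $\Var F\le\frac m4\cE(F)$ and
$\operatorname{Ent}(F^2)\le\frac m2\cE(F)$ \cite{Gross}. Also,
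$\operatorname{Ent}(F^2)\ge\|F\|_2^2\log(\|F\|_2^2/\|F\|_1^2)$ by Jensen's
inequality. Thus $\|F\|_2^2\le(m/r)\cE(F)+\exp(r)\|F\|_1^2$, and (G2) follows
from \eqref{ext}.
\end{proof}

\section{A Markov chain for the search path}\label{Sfree}

In this section and the next, $U$ is a good set and $\rho:=\rho(1-\bu)$. All
estimates are uniform in $U$.

\subsection{The free search}
A directed edge $e=(x,y)$ of $G$ has head $y$ and reversal $\bar e:=(y,x)$.
Consider the tree whose \emph{nodes} are the non-backtracking walks
$(e_0,\dots,e_k)$ with $e_0=e$. A node projects to the head of $e_k$, and is
\emph{available} if this vertex is in $U$. The $m$ neighbours of a node,
counting a fictitious parent of the root, correspond to the neighbours of its
projection. Give every node its own independent arcs, as in our model. The
\emph{free search} is DFS from the root, ignoring arcs to parents and to
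unavailable nodes. The \emph{cluster} of $e$ is the set of nodes reachable from
the root by the remaining arcs; it is empty if $y\notin U$. Let
\[
h(e):=\PP(\text{the cluster of $e$ is infinite}),\qquad \bar h(e):=h(\bar e).
\]

For $e=(x,y)$ and $e'=(y,z)$ with $z\ne x$, define
\begin{equation}\label{M}
M(e,e'):=u(y)\,\E\frac{g((I+1)/m)}{I+1},
\end{equation}
where $I$ is a sum of independent indicators with means $h(y,w)$, over the
neighbours $w\notin\{x,z\}$ of $y$. All other entries of $M$ are $0$. For a
walk $\omega=(e_0,\dots,e_k)$, its \emph{weight} is
$M(\omega):=\prod_iM(e_{i-1},e_i)$. By concavity of $g$, the nonzero entries of
$M$ lie between $g(1)/m$ and $\gl/m$.

\begin{lemma}\label{Lsym}
The free search visits an available node $\omega$ with probability
$M(\omega)$. Moreover,
\begin{equation}\label{sym}
M(e,e')=M(\bar e',\bar e),\qquad Mh=h,\qquad \bar hM=\bar h.
\end{equation}
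\end{lemma}

\begin{proof}
Having arrived at $y$ from $x$, the search eventually tries $z$ if and only if
some arc points to $z$, and no earlier arc points to one of the $I$ other
directions with an infinite cluster. Some arc points to one of these $I+1$
directions with probability $g((I+1)/m)$, and the first such arc is uniform
among them. This gives \eqref{M}. The events at successive nodes of $\omega$
concern disjoint parts of the tree, so they are independent.

The right-hand side of \eqref{M} is symmetric in $x$ and $z$. Splitting
according to the first arc that leads to an infinite cluster gives $Mh=h$, and
symmetry then gives $\bar hM=\bar h$.
\end{proof}

Define
\[
\sigma(y):=\frac1m\sum_{z\sim y}h(y,z),\qquad \psi:=|\sigma-\bu\rho|,\qquad
Z:=\sum_eh(e)\bar h(e).
\]

\begin{lemma}\label{Lh}
If $\eps_0$ is small enough, then:
\begin{itemize}
\item[(i)] $h(e)\ge c$ when the head of $e$ is in $U'$, and thus
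$cnm\le Z\le nm$;
\item[(ii)] $\|\psi\|_*\le C(\Delta+1/m)$ and
$Z=nm\bigl(\bu^2\rho^2+O(\Delta+1/m)\bigr)$;
\item[(iii)] if $N$ is the total outdegree of the cluster of any edge, then
$\E[\exp(cN);\ N<\infty]\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
For a function $f$ from directed edges to $[0,1]$, let
$\Gamma f(x,y):=u(y)\E g(I_f/m)$, where $I_f$ is a sum of independent
indicators with means $f(y,z)$, $z\ne x$. The map $\Gamma$ is monotone,
$\Gamma^k\one\downarrow h$, and $\Gamma h=h$. By Taylor's formula,
\begin{equation}\label{Gamma}
\Gamma f(x,y)=u(y)\Bigl[g\Bigl(\frac1m\sum_{z\sim y}f(y,z)\Bigr)+O(1/m)\Bigr].
\end{equation}

(i) Let $A_0f:=A(u'f)$. We have $A^i|A_0\one-\bu|\le\eps_0+K/m$ for $i\ge20$,
and $A_0^{20}\one\ge(p_0/5)^{20}$ outside $B$. Telescoping gives, outside $B$
and for $r\ge20$,
\[
A_0^r\one\ge(p_0/5)^{20}\bu^{\,r-20}-r(\eps_0+K/m).
\]
Since $\gl\bu\ge\gl(1-\gth^*)>1$, we can fix $r$ and then $\eps_0$ such that
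$\gl^rA_0^r\one\ge2$ outside $B$. Let $f(x,y):=\delta u'(y)$. For $y\in U'$,
\eqref{Gamma} yields
$\Gamma^rf(x,y)\ge\delta\gl^rA_0^r\one(y)-C(\delta^2+1/m)$. Thus
$\Gamma^rf\ge f$ for a small constant $\delta$, and hence $h\ge f$.

(ii) By \eqref{Gamma} and (G1), $\sigma=A_0g(\sigma)+O(1/m)$. By (i),
$\sigma\ge c$ outside $B$. The number $\bu\rho$ is the positive fixed point of
$\bu g$, so strict concavity and compactness give a constant $\kappa<1$ with
$\bu|g(s)-\rho|\le\kappa|s-\bu\rho|$ for $s\in[c,1]$. Let
$A_1f:=A_0f/A_0\one$ outside $B$ and $A_1f:=0$ on $B$, and let
$f_0:=|Au-\bu|+1/m$. Since $f_0\ge c$ on $B$, we have everywhere
\[
\psi\le\kappa A_1\psi+Cf_0,\qquad\text{and thus}\qquad
\psi\le C\sum_{i\ge0}\kappa^iA_1^if_0.
\]
The matrix $A_1$ is substochastic and $A_1\le CA$. Hence
$\|A_1^if_0\|_*\le C\|f_0\|_*$ for $i\le20$, while for $i>20$ we have
$\max A_1^if_0\le\max A_1^{20}f_0\le C\|f_0\|_*$. This bounds $\psi$. Finally,
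$Z=m\sum_xu(x)\sigma(x)\bigl(g(\sigma(x))+O(1/m)\bigr)$.

(iii) Let $F(e):=2$ if the head of $e$ is in $U\cap B$, and $F(e):=1-h(e)/2$
otherwise. Let $e$ have head $y\in U$, and let $\Pi$ be the product of $F$ over
the distinct forward edges from $y$ that carry an arc. Then $\Pi\le2^K$, and an
arc into $B$ occurs with probability $O(1/m)$. Therefore
$\E\Pi\le1-g(\sigma(y)/2)+O(1/m)$. This is at most $F(e)-c'$ for a constant
$c'>0$: trivially if $y\in B$, and by strict concavity and $\sigma(y)\ge c$
otherwise. Hence $\E[\exp(c\eta)\Pi]\le F(e)$ for small $c$. Induction on the
height of the cluster gives $\E[\exp(cN);\ N<\infty]\le F(e)$.
\end{proof}

Suppose that the free search visits $\omega=(e_0,\dots,e_k)$, and let $x_i$ be
the head of $e_i$. We split the nodes visited up to that moment into
\emph{units}. For $i<k$, unit $i$ consists of the $i$-th node of the path and
the finite clusters explored from it before the step $e_{i+1}$. Unit $k$ is the
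last node alone. Let $N_i$ be $1$ plus the number of arcs examined in unit $i$,
not counting the step $e_{i+1}$. Unit $i$ has at most $N_i$ nodes. We write
$\PP(\,\cdot\mid\omega)$ for conditioning on the visit to $\omega$.

\begin{lemma}\label{Lunit}
Given $\omega$, the units are independent and
$\E[\exp(cN_i)\mid\omega]\le C$. The law of each unit is at most $C$ times the
law of an exploration in which every arc examined picks a uniformly random
neighbour, independently of the past.
\end{lemma}

\begin{proof}
Independence was seen in Lemma~\ref{Lsym}. Give $x_i$ a number $J$ of arcs,
with $\PP(J=j)=\PP(\eta>j)/\gl$, and run the free search from them, with
$x_{i+1}$ unavailable. Split according to the index of the first arc along
$e_{i+1}$. The joint probability of that step and a given outcome of the unit
is at most $\gl/m$ times the probability that this exploration terminates with
that outcome. Now divide by $M(e_i,e_{i+1})\ge g(1)/m$. For the exponential
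moment, use the exponential tail of $J$ and Lemma~\ref{Lh}(iii), where by
Jensen's inequality we may replace $2$ by any constant greater than $1$ if we
decrease $c$.
\end{proof}

The walks of length $k$ from $e_0$ have total weight at most $\gl^k$, and
$T/L\to\infty$. Hence, summing over all walks of length at most $4L$,
\begin{equation}\label{fat}
\sum_\omega M(\omega)u(x_k)\PP\Bigl(\sum_iN_i\ge T\Bigm|\omega\Bigr)
\le C^L\exp(-cT)\le\exp(-cT/2).
\end{equation}

\subsection{Mixing}

\begin{lemma}\label{Lmix}
All row and column sums of all powers $M^k$ are at most $C$. Uniformly in
$e,e'$ and $k\ge3t_0$,
\begin{gather}
M^k(e,e')\le\frac{C\sqrt{t_0}}{nm},\label{mix1}\\
\sum_{j=k}^{k+L-1}M^j(e,e')=\frac LZ\bigl(h(e)\bar h(e')+o(1)\bigr).\label{mix2}
\end{gather}
\end{lemma}

\begin{proof}
Call an edge \emph{regular} if both its ends are in $U'$. In a walk of positive
weight with no regular edge, at least every second inner vertex is in $B$.
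Hence such walks of length $k\ge1$ from a given edge have total weight at most
\begin{equation}\label{irr}
C^km^{-\lfloor(k-1)/2\rfloor}.
\end{equation}
Since $M^kh=h$, Lemma~\ref{Lh}(i) shows that the walks of length $k$ from $e$
that end in a regular edge have total weight at most $C$. Splitting at the last
regular edge and using \eqref{irr} bounds the row sums. The column sums follow
by \eqref{sym}.

By \eqref{sym}, the matrix $Q(e,e'):=M(e,e')h(e')/h(e)$ is a Markov kernel on
the support of
\[
\pi:=h\bar h/Z,
\]
and $\pi$ is stationary. Let
$\cD(f):=\frac12\sum_{e,e'}\pi(e)Q(e,e')(f(e)-f(e'))^2$. We transfer (G2) to
$\cD$.

If $h(e)>0$, then by \eqref{irr} some walk of positive weight leads from $e$ to
an edge with head in $U'$. A shortest one passes through at most one component
of $B$ and repeats no directed edge, so its length is bounded. Thus
$h(e)\ge m^{-C}$. By \eqref{irr} again, from any state the chain reaches a
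regular edge within a bounded number of steps with probability at least $1/2$.
Running the chain in stationarity, we obtain
\begin{equation}\label{reg}
\pi(f^2)\le C\cD(f)+C\pi(f^2\one_{\mathrm{regular}}).
\end{equation}
For $y\in U'$, let $\phi(y)$ be the mean of $f$ over the regular edges into and
out of $y$. The transitions between these edges form a complete bipartite graph
minus a perfect matching, with at least $p_0m/5$ vertices on each side. Each of
them has $\pi(e)Q(e,e')\ge c/(nm^2)$. Therefore
\[
\frac1{nm}\sum_{e=(x,y)\text{ regular}}
\bigl[(f(e)-\phi(x))^2+(f(e)-\phi(y))^2\bigr]\le C\cD(f).
\]
In particular $\cE_U(\phi)\le C\cD(f)$, and clearly
$\|\phi\|_1\le C\pi(|f|)$. Now (G2) and \eqref{reg} give, for $r\ge1$,
\begin{equation}\label{nash}
\Var_\pi f\le C\tau\cD(f),\qquad
\pi(f^2)\le C\Bigl(1+\frac\tau r\Bigr)\cD(f)+C_3\exp(r)\pi(|f|)^2.
\end{equation}

Run the chain in continuous time from a regular edge, and let $f_t$ be its
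density with respect to $\pi$. Then $\pi(f_0^2)\le Cnm$ and
$\frac d{dt}\pi(f_t^2)=-2\cD(f_t)$. Put
$r(t):=\log(\pi(f_t^2)/2C_3)\le C\tau$. While $r(t)\ge1$, the second inequality
in \eqref{nash} gives $r'(t)\le-cr(t)/\tau$. Thus $\pi(f_t^2)\le C$ by time
$C\tau\log\tau$, and the first inequality then gives
$\Var_\pi f_{t_0/2}=o(1)$. The same holds for the time-reversed chain, and $Q$
is a contraction on $L^2(\pi)$. By the Cauchy--Schwarz inequality, with
$X\sim\Po(t_0)$,
\begin{equation}\label{pois}
\E M^{j+X}(e,e')=(1+o(1))\,h(e)\bar h(e')/Z
\end{equation}
uniformly for regular $e,e'$ and $j\ge0$.

Each integer in $[t_0,t_0+\sqrt{t_0}]$ is taken by $X$ with probability at
least $c/\sqrt{t_0}$. So the sum of $M^j(e,e')$ over any
$\lfloor\sqrt{t_0}\rfloor$ consecutive $j\ge t_0$ is at most
$C\sqrt{t_0}/(nm)$. This gives \eqref{mix1}. It also shows that shifting the
range of summation in \eqref{mix2} by $X$ changes the sum by
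$O(t_0/(nm))=o(L/Z)$ in expectation. Thus \eqref{pois} gives \eqref{mix2}. Both
statements are now proved for regular edges and $k\ge t_0$.

For general $e,e'$, split each walk at its first and last regular edges. By
\eqref{irr}, walks that begin or end with more than $t_0$ irregular edges
contribute $o(n^{-3})$. The initial pieces have total weight at most $C$. If
each is multiplied by $h$ of its last edge, their total is $h(e)$, since
$Mh=h$. The same holds for the final pieces and $\bar h(e')$. Applying the
regular case to the middle piece completes the proof.
\end{proof}

\section{One subtree of the true search}\label{Ssub}

Suppose that the search has just found a non-root vertex $v$ along the edge
$e_0$, and that the set $U$ of vertices unvisited immediately before is good.
In this section we condition on the past. Let $\cT$ be the subtree of $v$ in the
final forest. Let $X$ be the set of those among the first $T$ vertices of $\cT$
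that lie at least $L$ and fewer than $2L$ levels below $v$.

\subsection{Comparison with the free search}
A \emph{configuration} $S$ is a finite ordered tree of available nodes,
containing the root. It is \emph{simple} if its nodes have distinct
projections, and we then identify it with a tree in $G$. A \emph{contact} is an
edge of $G$ that joins two vertices of $S$ and is not a tree edge. Let $r_x$ be
the number of children of $x$ in $S$, and $c_x$ the number of contacts at $x$.

\begin{lemma}\label{LLR}
Let $S$ be simple. Let $P(S)$ and $P_0(S)$ be the probabilities that the true
and the free search from $v$ begin with $S$. Then
\begin{equation}\label{LR}
P_0(S)\le P(S)\le P_0(S)\exp(C_0V),\qquad V:=\frac1m\sum_{x\in S}(r_x+1)c_x.
\end{equation}
The same holds for the probabilities that $S$ is the whole subtree.
\end{lemma}

\begin{proof}
Both probabilities are products over the vertices of $S$. Let $w_i$ be the
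probability that an arc from $x$ is wasted after $x$ has found $i$ children. A
finished vertex with $r$ children contributes
\[
m^{-r}\sum_{j_0,\dots,j_r\ge0}q_{r+j_0+\dots+j_r}\prod_iw_i^{j_i},
\qquad q_k:=\PP(\eta=k).
\]
An unfinished vertex contributes the same expression without $j_r$, and with
$q_k:=\PP(\eta\ge k)$. In both cases \eqref{hazard} gives
$\sum_{l\ge1}q_{k+l}\le C_0q_k$. Hence, for $w\in[0,1]$,
\[
\frac d{dw}\sum_{j\ge0}q_{k+j}w^j=\sum_{j\ge0}\sum_{l\ge1}q_{k+j+l}w^{j+l-1}
\le C_0\sum_{j\ge0}q_{k+j}w^j.
\]
Each $w_i$ in the true search exceeds its value in the free search by an amount
between $0$ and $c_x/m$.
\end{proof}

Call a simple configuration \emph{tame} if every vertex $x$ of $G$ has at most
$m/\sqrt{\log m}$ neighbours in it that are not children of $x$. Then
\begin{equation}\label{tameV}
V\le2|S|/\sqrt{\log m}.
\end{equation}

\begin{lemma}\label{Lsub}
\textup{(i)} With probability at least $1-n^{-3}$, the first
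$\min\{T,|\cT|\}$ vertices of $\cT$ form a tame configuration.

\textup{(ii)} $\PP(k\le|\cT|\le T)\le C\exp(-ck)+n^{-3}$ for every $k$.

\textup{(iii)} The probability that $\cT$ has a $T$-th vertex and that it lies
fewer than $4L$ levels below $v$ is at most $2n^{-3}$.

\textup{(iv)} $\PP(|\cT|>T)=h(e_0)+o(1)$.
\end{lemma}

\begin{proof}
(i) is trivial in case (E). In case (Q), the first $T$ vertices have at most
$CT$ arcs, except with probability $\exp(-T)$. An arc from a vertex other than
$x$ ends at a neighbour of $x$ with conditional probability at most $2/m$. For
$k\sim m/\sqrt{\log m}$, the probability of $k$ such arcs is at most
$\binom{CT}k(2/m)^k\le\exp(-cm\sqrt{\log m})$. Sum over $x$.

By (i), Lemma~\ref{LLR} and \eqref{tameV}, statement (ii) follows from
Lemma~\ref{Lh}(iii), and statement (iii) from \eqref{fat}.

For (iv), couple the two searches until an arc first leads to a vertex of $G$
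that has been visited since $v$ was found, $v$ included. The probability that
this happens for an arc from one of the first $1+\log m$ vertices is
$O((\log^2m)/m)$. Finite free clusters of size greater than $\log m$ have
probability $o(1)$, and by (ii) so does $\log m<|\cT|\le T$.
\end{proof}

\subsection{Where the subtree goes}
The next lemma is the main estimate. Its error is small compared with $L/n$,
even near a prescribed vertex.

\begin{lemma}\label{Lhit}
Let $a\ge0$ satisfy $\sum_ya(y)\le2$ and $\max a\le2b_{20}$. Then, uniformly in
$a$,
\begin{equation}\label{hit}
\sum_ya(y)\Bigl|\PP(y\in X)-\frac{Lm}Z\,h(e_0)u(y)\sigma(y)\Bigr|=o(L/n).
\end{equation}
\end{lemma}

\begin{proof}
For $L\le k<2L$, define a measure on outcomes of the free search by
\[
\mu_k(\,\cdot\,):=\sum_{\omega=(e_0,\dots,e_k)}
M(\omega)u(x_k)a(x_k)\PP(\,\cdot\mid\omega),
\]
and let $S$ be the configuration at the moment when $\omega$ is visited. By
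Lemma~\ref{Lsym} and \eqref{mix2}, the expected number of nodes above $y$
visited by the free search at these levels is
$(Lm/Z)u(y)(h(e_0)\sigma(y)+o(1))$. In particular, $\sum_k\mu_k$ has total mass
$O(L/n)$.

Configurations with $|S|>T$ are negligible by \eqref{fat}. Simple ones with
$|S|\le T$ that are not tame are negligible for both searches, by
Lemma~\ref{Lsub}(i) and $P_0\le P$. By Lemma~\ref{LLR}, it remains to prove
\begin{gather}
\mu_k(S\text{ is not simple})=o(1/n),\label{goalA}\\
\sum_k\mu_k\bigl(\exp(C_0V)-1;\ S\text{ simple and tame},\ |S|\le T\bigr)
=o(L/n).\label{goalB}
\end{gather}

\smallskip\noindent\emph{Step 1: cutting the path.}
Put $\Xi:=\sqrt{t_0}/n$. By \eqref{mix1}, $\mu_k$ has mass at most $C\Xi$.
Suppose that an event has conditional probability at most
$w(e_i,\dots,e_j)$ given $\omega$. Let $\|w\|$ be the largest sum of
$M(e_i,\dots,e_j)w(e_i,\dots,e_j)$ over walks with a fixed first edge or a
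fixed last edge. Then
\begin{equation}\label{cut}
\mu_k(\text{event})\le C\Xi\|w\|\qquad\text{if }\max\{i,k-j\}\ge3t_0.
\end{equation}
Indeed, bound the long outer piece by \eqref{mix1}. If it is the last piece,
sum the rest forwards from $e_0$ using row sums. If it is the first, sum the
rest backwards from $e_k$ using column sums.

Let $\upsilon_s$ be the largest size of a ball of radius $s$. For $1\le r<j-i$,
\begin{equation}\label{near}
\mu_k\bigl(\dist(x_i,x_j)\le s\bigr)\le C\Xi\,\upsilon_s
\bigl(\gl^rb_r+b_{20}\one\{\max(i,k-j)<r\}\bigr).
\end{equation}
To see this, note that the walks of a given length at least $r$ from a given
edge to a given vertex have total weight at most $C\gl^rb_r$. The same holds
backwards for lengths greater than $r$. If $\max\{i,k-j\}\ge3t_0$, apply
\eqref{cut}. Otherwise $j-i\ge3t_0$, and we bound the middle piece by
\eqref{mix1}. The constraint then confines one outer piece to a ball determined
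by the other. This gains a factor $C\upsilon_s\gl^rb_r$ if one of them has
length at least $r$, and a factor $C\upsilon_s\max a$ in any case.

\smallskip\noindent\emph{Step 2: proof of \eqref{goalA}.}
Let $q_0:=m^{0.05}$. By Lemma~\ref{Lunit} we may assume that all $N_i\le q_0$.
Consider two distinct nodes with the same projection, in units $i\le j$.

In case (E), if both are on the path, \eqref{near} with $r=1$ and $s=0$ gives
the bound $C\Xi/m$. Otherwise one of at most $2q_0$ arcs hits one of at most
$2q_0$ vertices, and Lemma~\ref{Lunit} gives $C\Xi q_0^2/m$. The sum over $i,j$
is at most $C\Xi L^2q_0^2/m=m^{-1/15+o(1)}/n$.

In case (Q), suppose first that $j-i\le20$. The tree path between the two nodes
projects to a closed non-backtracking walk, so it uses at least two directions
twice. Thus there are two disjoint coincidences among the directions of the
steps from $x_i$ to $x_j$ and of the arcs in the two units. By
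Lemma~\ref{Lunit} and $M\le\gl/m$, these $O(q_0)$ directions are independent
and uniform up to a constant factor. (Fixing one of them does not change the
probability.) So \eqref{cut} gives $C\Xi q_0^4/m^2$, and the sum over the
$O(L)$ such pairs is at most $m^{-0.3+o(1)}/n$.

If $j-i>20$, then $\dist(x_i,x_j)\le3$ has measure at most $C\Xi m^{-7}$, by
\eqref{near} with $r=20$. If the distance is larger, four prescribed directions
must occur in the two units, which has conditional probability at most
$C(q_0/m)^4$. The sum over all $O(L^2)$ pairs is again $o(1/n)$.

\smallskip\noindent\emph{Step 3: proof of \eqref{goalB}.}
In case (E), $V\le2T^2/m=o(1)$, and we are done. In case (Q), we use that any
$s$ vertices of the cube span at most $\frac s2\log_2s$ edges \cite{Hart}.

Let $q:=m^{0.1}$, and let $R\sim m^{0.2}$ be an even integer. A \emph{window}
is a set of indices $[jR,(j+2)R]\cap[0,k]$. It is \emph{faulty} if some
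direction occurs twice among its path steps and the first $q$ arcs of each of
its units. Let $\cB$ be the event that at least one of the following occurs:
\begin{itemize}
\item[(a)] some $N_i>q$;
\item[(b)] $\dist(x_i,x_j)\le2q$ for some $i,j$ with $j-i>R$ and
$\max\{i,k-j\}\ge R$;
\item[(c)] at least $m^{0.46}$ windows are faulty.
\end{itemize}
By Lemma~\ref{Lunit}, (a) has measure at most $C\Xi L\exp(-cq)$. By
\eqref{near} with $r=R$, (b) has measure at most
$C\Xi L^2(m+1)^{2q}(\gl^2R/m)^{R/2}\le\Xi\exp(-R)$.

For (c), Lemma~\ref{Lunit} shows that a window is faulty, given $\omega$, with
probability at most
\[
w:=\one\{\text{its path steps repeat a direction}\}+C(Rq)^2/m.
\]
Prescribing one step costs a factor $\gl/m$, and the pieces on either side of
it have bounded row and column sums. Hence $\|w\|\le Cm^{-0.4}$. If (c) occurs,
then one half of the path contains $s:=\lceil m^{0.45}\rceil$ disjoint faulty
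windows. Disjoint windows are conditionally independent, and each gap between
them costs a factor $C$. There are $m^{0.8+o(1)}$ windows, so by \eqref{cut},
(c) has measure at most
\[
C\Xi\bigl(m^{0.8+o(1)}m^{-0.4}/s\bigr)^s\le\Xi\exp(-s).
\]
Altogether,
\begin{equation}\label{badB}
\mu_k(\cB)\le\exp(-m^{0.09})/n.
\end{equation}

Suppose that $S$ is simple and that $\cB$ does not occur. The tree path between
the ends of a contact repeats a direction. So a contact between units $i\le j$
with $j-i\le R$ lies within a faulty window. Every other contact joins one of
the first $R$ units to one of the last $R$. Hence $O(m^{0.46}Rq)=O(m^{0.76})$
vertices have a contact, there are at most $m^{0.78}$ contacts, and
$V\le2(q+1)m^{-0.22}=o(1)$. This part of \eqref{goalB} is therefore $o(L/n)$.

On $\cB$, split $V$ according to the size of the unit containing $x$. For
simple and tame $S$ with $|S|\le T$,
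\[
V\le\frac{(q_0+1)T\log_2T}m+V',\qquad
V':=\frac2{\sqrt{\log m}}\sum_iN_i\one\{N_i>q_0\}.
\]
The first term is $m^{0.05+o(1)}$, and
$\E[\exp(2C_0V')\mid\omega]=1+o(1)$ by Lemma~\ref{Lunit}. By the
Cauchy--Schwarz inequality and \eqref{badB}, the contribution of $\cB$ for each
$k$ is at most
$\exp(m^{0.06})(C\Xi)^{1/2}\mu_k(\cB)^{1/2}=o(1/n)$.
\end{proof}

By Lemma~\ref{Lh}, the main term in \eqref{hit} is
\begin{equation}\label{rate}
\frac{Lm}Z\,h(e_0)u(y)\sigma(y)
=\frac Ln\Bigl(\frac{h(e_0)}{\bu\rho}\,u(y)+O\bigl(\psi(y)+\Delta+1/m\bigr)\Bigr).
\end{equation}

\section{Depth analysis}\label{Sdepth}

Let $U_t$ be the complement of $\{v_1,\dots,v_t\}$, with indicator $u_t$, and
let $\Delta_t:=\Delta(U_t)$. Let $\cF_t$ be the history up to the discovery of
$v_t$.

\subsection{The increasing part}

\begin{theorem}\label{Tup}
For every $\gth^*<\gth_0$,
\[
\max_{t\le\gth^*n}\Delta_t=\op(1),\qquad
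\max_{t\le\gth^*n}|d(t)-n\ell(t/n)|=\op(n).
\]
W.h.p., all $v_t$ with $\log m\le t\le\gth^*n$ lie in one tree, and no non-root
vertex with at least $L$ descendants is finished before
$v_{\lfloor\gth^*n\rfloor}$ is found.
\end{theorem}

\begin{proof}
Let $t^*$ be the first $t$ such that $U_t$ is not good. Section~\ref{Ssub}
applies, given $\cF_s$, to every non-root vertex $v_s$ with $s\le t^*$. We write
$\cT_s$ and $X_s$ for the objects defined there, call $v_s$ \emph{long} if
$|\cT_s|>T$, and let $J_s$ be the indicator of this event. For other $s$, put
$X_s:=\emptyset$ and $J_s:=0$.

\smallskip\noindent\emph{Step 1: the shape of the forest.}
By Lemma~\ref{Lsub}, w.h.p.\ the following holds for all these $v_s$. The first
$T$ vertices of $\cT_s$ are tame. Moreover, either $|\cT_s|<L$, or $v_s$ is long
and the $T$-th vertex of $\cT_s$ is at least $4L$ levels below it. We work on
this event.

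A long vertex is not finished before $v_{t^*}$ is found. Otherwise its subtree
would contain a vertex, found before time $t^*$, whose own subtree has height
exactly $L$, and this fits neither alternative. Thus, for $t\le t^*$, every long
$v_s$ with $s\le t$ lies on the path to $v_t$. Conversely, every non-root
ancestor at least $L$ levels above $v_t$ is long. Hence
\begin{equation}\label{dJ}
d(t)=\sum_{s\le t}J_s+O(L),\qquad t\le t^*.
\end{equation}

W.h.p.\ no arc hits a visited vertex while the first $\log^3m$ vertices are
found, so the search starts as in a supercritical Galton--Watson forest. Thus
w.h.p.\ some non-root $v_s$ with $s\le\log m$ has at least $\log^2m$
descendants. Also $t^*>\log m$ w.h.p., by Lemma~\ref{Lstatic} and
$\Delta_t\le t/m$. By Lemma~\ref{Lsub}(ii), this $v_s$ is w.h.p.\ long. So there
are no roots between times $\log m$ and $t^*$. By Lemma~\ref{Lstatic}, w.h.p.\
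$U_{t^*}$ satisfies (G1) and (G2), and therefore violates (G3). Furthermore,
$d(t)\ge2L$ for $2T\le t\le t^*$.

Let $t\le t^*$, and let $v_s$ be a non-root ancestor of $v_t$ at a distance in
$[L,2L)$. Then $t<s+T$. Otherwise a long vertex $3L$ levels below $v_s$ would
have been found before $v_t$, and it would lie on the path to $v_t$.
Consequently,
\begin{equation}\label{cover}
\text{each $v_t$ with $2T\le t\le t^*$ belongs to exactly $L$ of the sets $X_s$.}
\end{equation}
Every vertex belongs to at most $L$ of them, and $v_t\in X_s$ implies
$s<t<s+T$.

\smallskip\noindent\emph{Step 2: the unvisited set stays uniform.}
Fix a vertex $w$, and let
\[
a:=A^{20}(w,\cdot),\qquad D_t:=Au_t-(1-t/n),\qquad Y_t:=\sum_xa(x)D_t(x)^2.
\]
Then $Y_0=0$, and $\Delta_t^2$ is the maximum of $Y_t$ over $w$. Define
\[
f_s(y):=\sum_xa(x)D_{s-1}(x)\bigl(A(x,y)-1/n\bigr).
\]
Since $|f_s|\le Aa+1/n$, Lemma~\ref{Lhit} applies with the weight $|f_s|$. We
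have
\[
Y_t-Y_{t-1}=-2f_t(v_t)+\sum_xa(x)\bigl(A(x,v_t)-1/n\bigr)^2,
\]
and the last terms sum over all $t$ to at most $1/m$.

If $v_t\in X_s$, tameness gives
\[
|D_{t-1}(x)-D_{s-1}(x)|\le\delta(x):=(\log m)^{-1/2}+\eta_x/m+T/n.
\]
Thus $|f_t(v_t)-f_s(v_t)|\le\sum_xa(x)\delta(x)(A(x,v_t)+1/n)$. The sum of these
bounds over $t$ is at most $2\sum_xa(x)\delta(x)$, which is $o(1)$ because
$A\eta\le C$. Since also $Tb_{20}=o(1)$, \eqref{cover} shows that w.h.p.,
uniformly in $w$ and $t\le t^*$,
\begin{equation}\label{Yxi}
Y_t=-2\sum_{s\le t}\xi_s+o(1),\qquad \xi_s:=\frac1L\sum_{y\in X_s}f_s(y).
\end{equation}

Let $\psi$ refer to the set $U_{s-1}$. We have
\[
\sum_yf_s(y)u_{s-1}(y)=Y_{s-1},\qquad \sum_y|f_s(y)|\le2\Delta_{s-1},\qquad
\sum_y|f_s(y)|\psi(y)\le2\Delta_{s-1}\|\psi\|_*.
\]
Hence Lemma~\ref{Lhit}, \eqref{rate} and Lemma~\ref{Lh}(ii) give
\begin{equation}\label{drift}
\bigl|\E[\xi_s\mid\cF_s]\bigr|\le\frac{C\Delta_{s-1}^2+o(1)}n,\qquad
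\E\bigl[|\xi_s|\bigm|\cF_s\bigr]\le\frac Cn.
\end{equation}

The variable $\xi_s$ is $\cF_{s+T}$-measurable, and
$|\xi_s|\le\beta:=2b_{20}T/L$. Along each residue class of $s$ modulo $T$, the
variables $\xi_s-\E[\xi_s\mid\cF_s]$ are martingale differences with total
conditional variance at most $C\beta/T$. By Freedman's inequality
\cite{Freedman}, the probability that some partial sum exceeds $\eps/T$ in
absolute value is at most $2\exp(-c\eps^2/(\beta T))$, for $\eps\le1$. In both
cases (Q) and (E), $\beta T\log n=o(1)$. We may therefore take a union bound
over the classes and over $w$. From \eqref{Yxi} and \eqref{drift},
\[
\Delta_t^2\le\op(1)+\frac Cn\sum_{s<t}\Delta_s^2,\qquad t\le t^*,
\]
with a uniform error term. Gronwall's inequality yields
$\max_{t\le t^*}\Delta_t=\op(1)$. Since $U_{t^*}$ violates (G3), w.h.p.\
$t^*>\gth^*n$.

\smallskip\noindent\emph{Step 3: the depth.}
Let $\xi'_s:=J_s-\rho((s-1)/n)|X_s|/L$. We use Lemma~\ref{Lsub}(iv) for the
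first term, and Lemma~\ref{Lhit} with $a=1/n$ and \eqref{rate} for the second.
The main terms $h(e_0)$ cancel, so
$\E[\xi'_s\mid\cF_s]=O(\Delta_{s-1})+o(1)$. Also $|\xi'_s|\le T/L$ and
$T^3/L^2=o(n)$. Doob's inequality in each residue class modulo $T$ gives
$\max_t|\sum_{s\le t}\xi'_s|=\op(n)$. By \eqref{dJ}, \eqref{cover} and the
continuity of $\rho$,
\[
d(t)=\sum_{s\le t}\rho(s/n)+\op(n)=n\ell(t/n)+\op(n),
\]
uniformly for $t\le\gth^*n$. The remaining assertions were proved in Step~1.
\end{proof}

\subsection{The decreasing part and the trees in the forest}
For random functions on $G$, write $f\lesssim f'$ if the average of $(f-f')^+$
is $\op(1)$, and $f\approx f'$ if this holds in both directions. These relations
are preserved by $A$.

For $0<\gth<\gth_0$, let $w_\gth$ be the ancestor $L$ levels above
$v_{\lfloor\gth n\rfloor}$; it exists w.h.p. Let $w_0$ be the root of the tree
containing $v_{\lceil\log m\rceil}$.

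\begin{lemma}\label{Ldown}
Let $0\le\gth<\gth_0$. When $w_\gth$ is finished, the indicator $\tilde u$ of
the unvisited set satisfies $A\tilde u\approx1-\hat\gth$. In particular,
$\hat\gth n+\op(n)$ vertices have then been found.
\end{lemma}

\begin{proof}
Let $t:=\lfloor\gth n\rfloor$, or $t:=\lceil\log m\rceil$ if $\gth=0$. Let $\cR$
be the set of vertices found after $v_t$ and before $w_\gth$ is finished, and
let $r:=A\one_\cR$. Choose $\gth^*\in(\gth,\gth_0)$. Theorem~\ref{Tup} gives
\begin{equation}\label{r0}
\gth^*-\gth\lesssim r\le1,\qquad A\tilde u\approx1-\gth-r.
\end{equation}

Let $H(y)$ count the arcs examined since time $t$ whose source is adjacent to
$y$. As the arcs are examined one by one,
\[
\one\{y\text{ is unvisited}\}\,(1-1/m)^{-H(y)}
\]
is a martingale. We stop when $w_\gth$ is finished, or earlier if
$\max_yH(y)>Cm$; by Lemma~\ref{Lstatic}, the latter w.h.p.\ does not happen.
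The stopped martingales are bounded. Their increments for distinct $y$ have
nonpositive conditional covariance, because an arc has only one endpoint. So
their average over any neighbourhood has conditional variance $O(1/m)$. For the
final value of $H$, we obtain
$A(\tilde u\exp(H/m))\approx Au_t\approx1-\gth$.

The arcs examined are all the arcs from $\cR$, and some from at most $L+1$
other vertices. W.h.p.\ $\max_x\eta_x\le C\log n$, so the latter number $o(n)$.
If we reveal each outdegree when its vertex is found, then
$\sum_{x\in\cR}A(y,x)(\eta_x-\gl)$ is a stopped martingale with variance
$O(1/m)$. Hence $H/m\approx\gl r$, and
\begin{equation}\label{closure}
A\bigl(\tilde u\exp(\gl r)\bigr)\approx1-\gth.
\end{equation}

Let $\chi(z):=(1-\gth)(1-\exp(-\gl z))$. If $z\lesssim r$ for a constant $z$,
then \eqref{r0} and \eqref{closure} give $\exp(\gl z)(1-\gth-r)\lesssim1-\gth$,
that is, $\chi(z)\lesssim r$. Similarly, $r\lesssim z$ implies
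$r\lesssim\chi(z)$. The iterates of $\chi$ from any positive point converge to
its unique positive fixed point, which is $\hat\gth-\gth$. Starting from the two
bounds in \eqref{r0}, we get $r\approx\hat\gth-\gth$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\eps>0$. Choose $0=s_0<s_1<\dots<s_k<\gth_0$ such that
$\hat s_i-\hat s_{i+1}\le\eps$ for all $i<k$, and $\hat s_k-s_k\le\eps$.
Theorem~\ref{Tup} covers $t\le s_kn$. It also shows that $w_{s_i}$ has depth
$n\ell(s_i)+\op(n)$ and is w.h.p.\ an ancestor of $w_{s_{i+1}}$. By
Lemma~\ref{Ldown}, $w_{s_i}$ is finished at time $\hat s_in+\op(n)$.

A vertex $v_t$ found between the finishing times of $w_{s_{i+1}}$ and $w_{s_i}$
is a descendant of $w_{s_i}$, and the depth grows by at most $1$ per vertex.
Hence
\[
n\ell(\hat s_i)-\op(n)\le d(t)\le n\ell(\hat s_{i+1})+\eps n+\op(n).
\]
In the same way, $|d(t)-n\ell(s_k)|\le\eps n+\op(n)$ from time $s_kn$ until
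$w_{s_k}$ is finished. Since $\ell$ is uniformly continuous and $\eps$ is
arbitrary, \eqref{t1} holds up to the finishing time of $w_0$. The tree of $w_0$
has $\gth_1n+\op(n)$ vertices, and at most $\log m$ vertices precede it.

When this tree is finished, $A\tilde u\approx1-\gth_1$, and the arcs from the
unvisited vertices have not been examined. For fixed $j$, the conditional
expected number of directed paths with $j$ arcs among these vertices is
therefore at most
\[
n\bigl((\gl(1-\gth_1))^j+\op(1)\bigr).
\]
The number of such paths bounds the number of vertices of depth at least $j$ in
all later trees. Moreover, w.h.p.\ each tree has at most $(C\log n)^j$ vertices
of depth less than $j$. Since $\gl(1-\gth_1)<1$ and $j$ is arbitrary, the
largest of the later trees has $\op(n)$ vertices. This also bounds their depths,
and completes the proof.
\end{proof}

\section{Other graphs and outdegree distributions}\label{Send}

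Some assumption on the connectivity of $G$ is needed. For two disjoint copies
of $K_{n/2}$, the height is half of that in Corollary~\ref{CH}. The exponent
$1/3$ in (E) was chosen for convenience, and we do not know the weakest
sufficient condition.

Theorem~\ref{T1} is a first-order result. We have not proved the Gaussian
fluctuations that are found on the complete graph in \cite{JJ}. Condition
\eqref{hazard} forces $\PP(\eta=0)>0$, so constant and shifted geometric
outdegrees are not covered. Apart from giving an exponential tail, it is used
only in Lemma~\ref{LLR}.

Finally, our proof needs $m\to\infty$. Simulations \cite{Num} indicate that DFS
on a lattice box with $n$ vertices has height of order $n$ in dimension three or
more, and about $n^{7/8}$ in the plane. Lemma~\ref{Lsym} holds for every degree,
but on a fixed lattice the search meets short cycles at a constant rate, and the
comparison in Section~\ref{Ssub} fails.

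\end{document}
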